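\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\sA}{\mathrm A}
\newcommand{\ty}[1]{\textup{\texttt{(#1)}}}

\begin{document}

\title{All stable reduction types of plane quartics from invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give closed formulas for invariants of a ternary quartic whose valuations determine its stable reduction type exactly, in residue characteristic $0$ or $p\ge7$. This includes every type of bad hyperelliptic reduction. The same invariants characterise the singularities of plane quartics in these characteristics. We also prove that there are thirteen invariants over $\Z$ whose valuations determine the metric dual graph in every residue characteristic.
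\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth plane quartic over a discretely valued field of residue characteristic $p$. After a finite extension, $C$ has a stable model \cite{DM}. Its special fibre has one of 42 combinatorial types. If we also record whether this fibre is hyperelliptic, there are 59 \emph{reduction types} for $p\neq2$. The type depends only on the geometric isomorphism class of $C$, so one expects to read it from the invariants of an equation. In genus 2 this is a theorem of Liu \cite{Liu}.

For quartics, Lercier, Liu, Lorenzo Garc\'ia and Ritzenthaler \cite{LLLR} characterised potentially good quartic reduction and, for $p\ne2,3,5,7$, potentially good hyperelliptic reduction. The work closest to ours is that of van Bommel, Docking, Lercier and Lorenzo Garc\'ia. They describe the singularities of a quartic in characteristic $0$ by computer-generated ideals in the Dixmier-Ohno invariants \cite[Thm.~3.2]{BDLL}. Assuming that this description persists for $p>7$ \cite[Conj.~3.3]{BDLL}, they obtain a list of candidates for the reduction type \cite[Thm.~5.2, Cor.~5.5]{BDLL}. The list has a single entry for nine of the 59 types. It does not tell an elliptic tail from a nodal one, and it isolates none of the 31 singular hyperelliptic types.

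Criteria by invariants are known for special families: Ciani quartics \cite{Ciani}, Picard curves \cite{HEK} and hyperelliptic curves \cite{CKL}. For general quartics there is a conjectural description by Cayley octads \cite{Octads}. When the reduction is not hyperelliptic, Schwegele, Stern and Wewers \cite{Sch,SSW} construct the stable model from a GIT-stable plane model, for every $p$.

We prove three results.
\begin{itemize}
\item For $p=0$ or $p\ge7$, explicit invariants give the classification of singularities of \cite[Thm.~3.2]{BDLL} (Thm.~\ref{thm:sing}).
\item For the same $p$, the valuations of explicit invariants separate all 59 reduction types and give formulas for the thicknesses of the nodes (Thm.~\ref{thm:main}). This is the main result. It is unconditional, and its proof needs no computer.
\item For every $p$, the valuations of thirteen fixed invariants over $\Z$ determine the weighted metric dual graph. With the discriminant they also decide hyperellipticity (Thm.~\ref{thm:all}).
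\end{itemize}
The method for the first two is to perturb the quartic by two of its own covariants and take the discriminant. One covariant smooths every node and the other smooths every cusp. The resulting polynomial in two variables factors into local contributions, and these can be separated by looking at the valuations of its coefficients.

\subsection*{Structure of the paper}
Sec.~\ref{sec:pre} defines the invariants and contains the calculations with them. Thm.~\ref{thm:sing} is stated in Sec.~\ref{sec:sing} and proved in Sec.~\ref{sec:singproof}. Sec.~\ref{sec:red} gives the algorithm for the reduction type and its proof. Sec.~\ref{sec:all} treats arbitrary $p$.

\begin{remark}
The invariants of Thm.~\ref{thm:all} are not explicit, and we have no closed formulas for $p=2,3,5$. Thm.~\ref{thm:main} gives some of the thicknesses only as an unordered list; their positions on the graph are determined by Thm.~\ref{thm:all}. We make no claim about the particular polynomials in \cite[Conj.~3.3]{BDLL}. Thm.~\ref{thm:sing} replaces them.
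\end{remark}

\section{Preliminaries}\label{sec:pre}

Until Sec.~\ref{sec:all}, the integer $30$ is invertible in all rings. We put $Q=xz-y^2$ and $o=(0,0,1)$, and write $\doteq$ for equality up to a unit.

\subsection{Invariants and covariants}

Let $F$ be a ternary quartic with coefficients $F_\alpha$. Its discriminant $D$ is an irreducible integer polynomial of degree 27 that vanishes exactly on the singular quartics, in every characteristic \cite{Dem}. A binary quartic with coefficients $a_0,\dots,a_4$ has the invariants
\[
\mathsf i=12a_0a_4-3a_1a_3+a_2^2,\qquad
\mathsf j=72a_0a_2a_4+9a_1a_2a_3-27a_0a_3^2-27a_1^2a_4-2a_2^3 .
\]
Let $\sigma,\psi$ be the forms of degrees $4,6$ in the dual variables $X,Y,Z$ whose values at $Z=1$ are $\mathsf i,\mathsf j$ of $F(x,y,-Xx-Yy)$. Write $f(\partial)$ for the differential operator attached to a form $f$. Up to scalars, the following conics are those used by Dixmier \cite{Dix}:
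\[
\rho=F(\partial)\psi,\qquad \tau=\rho(\partial)F,\qquad \xi=\sigma(\partial)\Hess F .
\]
Let $\Cat=\det(\partial^{\alpha+\beta}F)_{|\alpha|=|\beta|=2}$. The Clebsch covariant \cite{DK} is the quartic $S(q)=c_4(\partial_qF)/16$. Here $\partial_qF$ is the polar cubic of $q$, and $c_4$ is the degree 4 invariant of cubics with $c_4(xyz)=1$. We set
\begin{gather*}
\eta=\frac{5\xi-6\tau}{1728},\qquad \zeta=\frac{\xi+2\tau}{15360},\qquad
I=\frac{F(\partial)\sigma}{120},\qquad T=7S+672\,IF-16\,\frac{\zeta^2}{I^2},\\
U=\tfrac5{2304}(20480\,I^2-\Cat),\qquad W=\rho(\partial)\eta+4080\,IU .
\end{gather*}
The invariants $I,U,W$ have degrees $3,6,9$. Our main invariants are the coefficients of
\[
P=D(F+\lambda S+\mu\eta^2)=\sum D_{ij}\lambda^i\mu^j,\qquad
P^*=D(F+\lambda T+\mu\eta^2)=\sum D^*_{ij}\lambda^i\mu^j .
\]
They have degree $27+3i+9j$, and the denominator of $D^*_{ij}$ is a power of $I$.

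Four more invariants are needed. Let $[q,q']$ be the coefficient of $s^2s'^2$ in $F(sq+s'q')$, and put
\[
\Theta_2=[q,q']^2,\qquad \Theta_3=[q,q'][q',q''][q'',q].
\]
Replacing each monomial $q^\alpha q'^\beta\cdots$ of $\Theta_k$ by $\partial^kD/\partial F_\alpha\partial F_\beta\cdots$ gives an invariant $E_k$ of degree 27. Let $E_k'$, of degree 30, be the coefficient of $\lambda$ in $E_k(F+\lambda S)$.

\subsection{Singular quartics}

Consider $F_{abc}=ax^2z^2+bxy^2z+cy^4$, and put $A=a^2c$, $B=ab^2$. The definitions give, in turn,
\begin{align*}
\sigma&=a^2Y^4+4abXY^2Z+(b^2+12ac)X^2Z^2,\\
\psi&=-(aY^2+2bXZ)\bigl(2a^2Y^4+8abXY^2Z+(36ac-b^2)X^2Z^2\bigr),\\
\Hess&=-24a^2bx^3z^3-144a^2cx^2y^2z^2+(6b^3-96abc)xy^4z-12b^2cy^6,\\
\rho&=-12a(72A+17B)Y^2-48b(66A+B)XZ,\\
\tau&=-600ab(24A+B)xz-48a^{-1}(216A^2+117AB+B^2)y^2,\\
\xi&=-720ab(24A+B)xz-288a^{-1}(24A^2+33AB-B^2)y^2,
\end{align*}
and $\Cat=256B(24A-B)$. Hence
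\begin{equation}\label{eq:abc}
I=\tfrac1{10}(6A+B),\qquad U=(B-4A)^2,\qquad \eta=a(b^2-4ac)^2y^2,\qquad W=720AU .
\end{equation}
At $Q^2=F_{1,-2,1}$ we get $I=1$, $U=0$, $\eta=0$ and $\zeta=7Q$.

\begin{lemma}\label{lem:point}
Let $F=z^2f_2(x,y)+zf_3(x,y)+f_4(x,y)$, and let $d$ be the discriminant of $f_2$.
\begin{enumerate}
\item[(a)] $S(o)=d^2$.
\item[(b)] If $f_2=ax^2$ and $b$ is the coefficient of $y^3z$, then $S$ is singular at $o$, $\zeta(o)=0$ and $\eta(o)=10a^3b^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give $x,y,z$ the weights $w_1,w_2,0$, and suppose that all monomials of $F$ have weight at least $w$. By equivariance under diagonal matrices, all monomials of a covariant of degree $g$ and order $r$ have weight at least $gw-(w_1+w_2)(4g-r)/3$. Its part of exactly this weight depends only on the weight $w$ part of $F$.

With $(w_1,w_2,w)=(1,1,2)$ we see that $S(o)$ is an invariant of $f_2$ of degree 4. It equals 1 for $F=xyz^2$, which proves (a).

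For (b) take $(w_1,w_2,w)=(3,2,6)$. Then $S$ has weight at least 4, so it is singular at $o$. The values $\xi(o),\tau(o)$ depend only on $a,b$, and by equivariance they are constant multiples of $a^3b^2$. For $F=x^2z^2-y^3z$ we find
\begin{gather*}
\sigma=Y^4+6X^2YZ,\qquad \psi=-2Y^6-18X^2Y^3Z-27X^4Z^2,\\
\Hess=72x^2yz^3-18y^4z^2,\quad \rho=-540X^2,\quad \tau=-1080z^2,\quad \xi=2160z^2.\qedhere
\end{gather*}
\end{proof}

\begin{lemma}\label{lem:conic}
For the generic quartic $G$, the values of $T$, $\eta$ and $U$ at $Q^2+tG$ are divisible by $t^2$. Let $T_2(G)$ and $\eta_2(G)$ be the coefficients of $t^2$.
\begin{enumerate}
\item[(a)] For $F$ as in Lem.~\ref{lem:point}, $T(o)=d^2J(F)$, where $J$ is a polynomial in $I^{-1}$ and the $F_\alpha$, and $J(Q^2)=27/4$.
\item[(b)] Over a field, if $G$ meets the conic $Q=0$ at $q$ with multiplicity $2$, then $T_2(G)(q)\neq0$. If the multiplicity is $3$, then $\eta_2(G)(q)\ne0$.
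\end{enumerate}
\end{lemma}

\begin{proof}
The divisibility and (a) can be checked over $\mathbb Q$. The polar of $Q^2$ at $(0,1,0)$ is $-4xyz+4y^3$, so $S(Q^2)=16Q^2$ and $T(Q^2)=(112+672-784)Q^2=0$. Thus $T,\eta,U$ vanish on all squares of smooth conics, and their differentials at $Q^2$ kill the multiples of $Q$.

A complement to these multiples is $V=\ker(\partial_y^2-4\partial_x\partial_z)$, an irreducible $\SO(Q)$-module of dimension 9. By Schur's lemma, the differentials of $I,U,\eta,\zeta$ kill $V$, and that of $S$ is a scalar on $V$. For a linear form $L$ and a cubic form $N$ in $x,z$ one has $c_4(y^2L+N)=16\,\mathsf i(LN)$. This gives
\[
S(Q^2+tz^4)(o)=-96t,\qquad S(Q^2+tG_0)(o)=756t^2\quad\text{for }G_0=6y^2z^2+xz^3 .
\]
Both $z^4$ and $G_0$ lie in $V$. So the scalar is $-96$, and the differential of $T$ on $V$ is $-7\cdot96+672=0$. This proves the divisibility. As $T$ and $\eta$ vanish to second order along the whole orbit of $Q^2$, the forms $T_2(G),\eta_2(G)$ depend only on $G$ modulo $Q$.

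By Lem.~\ref{lem:point}, $d$ divides $\zeta(o)$, so $T(o)=d^2J(F)$. The quartic $Q^2+7ty^2z^2$ is singular at $o$ with $d=-28t$, and $7y^2z^2\equiv G_0$ modulo $Q$. Hence $28^2J(Q^2)=T_2(G_0)(o)=7\cdot756$, which proves (a).

For (b), move $q$ to $o$ by $\SO(Q)$. Modulo $Q$, write $G=g_2y^2z^2+g_3y^3z+g(x,y)$. Then $Q^2+tG$ is singular at $o$ with $d=-4tg_2$. So $T_2(G)(o)=108g_2^2$, and $\eta_2(G)(o)=10g_3^2$ if $g_2=0$.
\end{proof}

Let $R$ be a complete noetherian local ring with algebraically closed residue field. A deformation $f(u,w)=0$ over $R$ of a singularity $q$ of type $\sA_k$, $k\le3$, can be written $w^2=\varphi(u)$ with $\varphi$ monic of degree $k+1$. To do so, apply Weierstrass preparation in $w$, complete the square, and apply preparation in $u$. The \emph{local discriminant} $\delta_q=\disc\varphi$ generates the Fitting ideal of the $R$-module $R[[u,w]]/(f,f_u,f_w)$. It is therefore well defined up to a unit and compatible with base change. At a node it is the critical value of $f$, up to a unit.

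Part (b) of the next lemma uses the toggle models of \cite{LLLR}.

\begin{lemma}\label{lem:disc}
\textup{(a)} If the reduction of a quartic $F$ over $R$ has only singularities $\sA_1,\sA_2,\sA_3$, then $D(F)\doteq\prod_q\delta_q$.

\textup{(b)} Let $s\in R$ be a non-unit, and let $G$ be a quartic over $R$ whose reduction meets $Q=0$ with multiplicities at most $4$. Then $D(Q^2+s^2G)\doteq s^{28}\prod_q\delta_q$, where $q$ runs over the singular points of the closed fibre of
\begin{equation}\label{eq:toggle}
Q=s\omega,\quad \omega^2+G=0\qquad\text{in }\PP(1,1,1,2).
\end{equation}
\end{lemma}

\begin{proof}
Work on the universal parameter spaces over $\Z[1/30]$, restricted to the open sets where the fibres have only these singularities. The Fitting ideals define a Cartier divisor. In (a) it has the same support as $D$. It is reduced, because the generic singular quartic has one node and the universal curve is smooth.

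In (b) write $D(Q^2+s^2G)=s^{2g}D_0(s,G)$ with $D_0(0,G)\neq0$, so that $D_0(0,G)$ has degree $g$. By (a), the divisor of $D_0$ agrees with the Fitting divisor where $s\ne0$. Neither contains $s=0$, so they are equal. On $s=0$ the Fitting divisor is given by the discriminant of the binary octic $G|_{Q=0}$, which has degree 14. Hence $g=14$.
\end{proof}

\subsection{Stable reduction of curves}

Let $K$ be a complete discretely valued field, with valuation $v$, ring of integers $\cO$, uniformiser $\pi$ and residue field $\Bbbk$. We may assume that $\Bbbk$ is algebraically closed. We pass to finite extensions freely, without rescaling $v$. A node with local equation $xy=a$ has \emph{thickness} $v(a)$.

We name the types as in \cite{Octads,BDLL}. A digit is a component of that geometric genus, \texttt{n} is a self-intersection, \texttt{e} is an elliptic tail and \texttt{m} is a nodal rational tail. The signs \texttt{=}, \texttt{-{}-{}-}, \texttt{-{}-{}-{}-} denote two, three and four intersection points, and \texttt{Z} stands for \texttt{0=0}. The types \ty{CAVE} and \ty{BRAID} are those of a conic with two general lines and of four general lines.

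We recall the standard resolution of cusps and tacnodes.

\begin{lemma}\label{lem:scale}
Let $R$ be a power series ring over $\cO$, and let $f\in R[[u,w]]$ deform an $\sA_k$ singularity, with the coefficient of $w^2$ a unit. Let $(k,e_1,e_2)$ be $(2,2,3)$ or $(3,1,2)$. Suppose that $v(\varpi)>0$ and that $f'=\varpi^{-2e_2}f(\varpi^{e_1}u,\varpi^{e_2}w)$ is integral. Then $f'=0$ is isomorphic to $w^2=\varphi'(u)$, with $\varphi'\in R[u]$ monic of degree $k+1$, and $\delta\doteq\varpi^{12}\disc\varphi'$.

For $R=\cO$, the weighted blow-up replaces the singularity by the curve $\bar f'=0$ of arithmetic genus one. It is attached at its $k-1$ points at infinity by nodes of thickness $v(\varpi)$.
\end{lemma}

\begin{proof}
Under the substitution, the units in the two Weierstrass preparations become units that are constant modulo $\pi$. So both Weierstrass polynomials stay integral after rescaling, and $\varphi'=\varpi^{-2e_2}\varphi(\varpi^{e_1}u)$. The region $0<v(u)<e_1v(\varpi)$ of the curve is one annulus with parameter $w/u$ if $k=2$. It is two annuli with parameter $u$ if $k=3$.
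\end{proof}

We also use semistable reduction in GIT \cite{Ses,Bur}, in the following form.
\begin{itemize}
\item[(SR)] Let $\SL_3$ act linearly on a finite free $\cO$-module. The $\cO$-algebra of invariants is finitely generated. A semistable vector over $K$ has an integral $\SL_3(\overline K)$-translate if and only if all these invariants are integral on it.
\end{itemize}

\section{Singularities and invariants of plane quartics}\label{sec:sing}

The \emph{lowest part} of a non-zero power series is its homogeneous part of least degree.

\begin{theorem}\label{thm:sing}
Let $F\neq0$ be a ternary quartic over an algebraically closed field of characteristic $0$ or $p\ge7$.
\begin{enumerate}
\item[(a)] The curve $F=0$ has only nodes and cusps if and only if $P\ne0$. If it has $n$ nodes and $\kappa$ cusps, the lowest part of $P$ has total degree $n+2\kappa$ and degree $n$ in $\lambda$.
\item[(b)] In that case $(n,\kappa)$ determines the degrees of the components, unless it is $(3,0)$ or $(4,0)$. For these two pairs, the curve is a line and a cubic if $E_3=0$, respectively $E_3'=0$. Otherwise it is irreducible, respectively two conics.
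\item[(c)] Suppose that $P=0$. Then $F$ is GIT-unstable if and only if $I=U=0$. A singular point that is neither a node nor a cusp is a tacnode if and only if $U\neq0$. The tangent line at a tacnode is a component if and only if $W=0$.
\end{enumerate}
\end{theorem}

Parts (a) and (b) identify the fifteen singular GIT-stable types. In (c), the cases $U=0\ne I$, $W=0\ne U$ and $W\ne0$ are the three groups of types labelled $\sA_4$, ${}^r\sA_1\sA_3$ and $\sA_3$ in \cite{BDLL}. Note that $I$, $U$ and the $D_{ij}$ cut out the unstable locus.

\section{Proof of Theorem~\ref{thm:sing}}\label{sec:singproof}

\subsection{Singularities worse than a cusp}\label{sec:worse}
Put such a point at $o$, with $x=0$ in its tangent cone. Set $\wt(x^iy^jz^k)=i-k$. Then $F$ has no monomial of negative weight. By Lem.~\ref{lem:point}(b), $S$ and $\eta^2$ are singular at $o$, so $P=0$.

The form $F$ has the same invariants as its part $F_{abc}$ of weight zero. This part is unstable if $a=0$ or $b=c=0$, that is, if $A=B=0$. By \eqref{eq:abc}, this condition is equivalent to $I=U=0$. The point $o$ is a tacnode if and only if $a(b^2-4ac)\neq0$, and $F(0,y,z)=cy^4$. So (c) follows from \eqref{eq:abc}, once (a) is known.

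\subsection{Nodes and cusps}
Suppose that $F$ has only nodes and cusps, and perturb it by a variable quartic $H$. At a node $q$, the lowest part of $\delta_q$ is a non-zero multiple of $H(q)$. At a cusp, write $\varphi=u^3+\alpha u+\beta$. The linear part of $\beta$ is a non-zero multiple of $H(q)$, so the lowest part of $4\alpha^3+27\beta^2$ is a non-zero multiple of $H(q)^2$. By Lem.~\ref{lem:point} and Lem.~\ref{lem:disc}, the lowest part of $P$ is a non-zero multiple of $\mu^{2\kappa}\prod_{i=1}^n(\lambda+c_i\mu)$, for some constants $c_i$. This proves (a).

An irreducible quartic has $n+\kappa\le3$. A line and an irreducible cubic give $(3,0)$, $(4,0)$ or $(3,1)$. Two conics give $(4,0)$, a conic and two lines give $(5,0)$, and four lines give $(6,0)$. So only $(3,0)$ and $(4,0)$ are ambiguous.

For two nodes $q,q'$ we have $F(sq+s'q')=[q,q']s^2s'^2$. Thus $[q,q']=0$ exactly when the line through them is a component. The lowest part of $D(F+H)$ is a non-zero multiple of $\prod H(q_i)$. Therefore
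\[
E_3\doteq\Theta_3(q_1,q_2,q_3)\quad(n=3),\qquad
E_3'\doteq\sum_{i=1}^4S(q_i)\,\Theta_3\bigl((q_j)_{j\ne i}\bigr)\quad(n=4).
\]
The case $n=3$ follows. If $n=4$ and there is a line component, any three nodes include two on that line, so $E_3'=0$. Two transversal conics can be diagonalised simultaneously. Sign changes of the coordinates then fix $F$ and permute the nodes transitively. The four terms are thus equal and non-zero, and $E_3'\ne0$. \qed

\section{From the invariants to the reduction type}\label{sec:red}

In this section $F$ is a smooth ternary quartic over $K$, and $\Bbbk$ has characteristic $0$ or $p\ge7$.

\subsection{The algorithm}

The following steps use only valuations of invariants.
\begin{enumerate}
\item Scale $F$ so that $I$, $U$ and the $D_{ij}$ are integral and one of them is a unit.
\item If $v(U)>0$ and all $v(D_{ij})>0$, put
\[
h=\min\Bigl\{\frac{v(U)}2,\ \min_{i,j}\frac{v(D^*_{ij})}{14+i+3j}\Bigr\},\qquad
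w_{ij}=v(D_{ij}^*)-(14+i+3j)h .
\]
Otherwise put $h=0$ and $w_{ij}=v(D_{ij})$.
\item Put $\ell=\frac1{12}\min w_{ij}$. Put $e=1$ if $h=0$, $\ell>0$ and $v(W)>0$, and $e=0$ otherwise.
\item For $r,s\ge0$ put $\Phi(r,s)=\min_{i,j}(w_{ij}+ir+js)-12\ell$. Let $N(r,s)$ be the set of pairs $(i,j)$ attaining the minimum, and let $L(r,s)$ consist of those with $i+j$ least. Let $M(r,s)$ be the difference between the largest and the smallest $j$ in $L(r,s)$.
\item Define $n,\kappa$ by letting $(n+e,2\kappa)$ be the element of $L(0,0)$ with largest first entry. Put $m=\sum_{r>0}M(r,3r)$.
\end{enumerate}

\begin{table}[ht]
\begin{tabular}{cll}
\toprule
$(n,\kappa)$ & $\ell=0$ & $\ell>0$\\
\midrule
$(0,0)$ & \ty{3} & \ty{1=1}\\
$(1,0)$ & \ty{2n} & \ty{1=0n}\\
$(2,0)$ & \ty{1nn} & \ty{0n=0n} or \ty{Z=1}\\
$(3,0)$ & \ty{0nnn} or \ty{1-{}-{}-0} & \ty{Z=0n}\\
$(4,0)$ & \ty{0-{}-{}-{}-0} or \ty{0-{}-{}-0n} & \ty{Z=Z}\\
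$(5,0)$ & \ty{CAVE} & \\
$(6,0)$ & \ty{BRAID} & \\
$(0,1)$ & \ty{2t} & \ty{1=0t}\\
$(1,1)$ & \ty{1nt} & \ty{0n=0t}\\
$(2,1)$ & \ty{0nnt} & \ty{Z=0t}\\
$(3,1)$ & \ty{0-{}-{}-0t} & \\
$(0,2)$ & \ty{1tt} & \ty{0t=0t}\\
$(1,2)$ & \ty{0ntt} & \\
$(0,3)$ & \ty{0ttt} & \\
\bottomrule
\end{tabular}
\medskip
\caption{Reduction types. Of the $\kappa$ letters \texttt{t}, exactly $m$ stand for \texttt{m} and the others for \texttt{e}.}\label{tab}
\end{table}

\begin{theorem}\label{thm:main}
\textup{(a)} The stable reduction of $F=0$ has the type given in Tab.~\ref{tab}. It is hyperelliptic if and only if $h+\ell>0$. In the three entries with two types, the type is
\begin{itemize}
\item \ty{1-{}-{}-0} if and only if $h=0$ and $v(E_3)>0$;
\item \ty{0-{}-{}-0n} if and only if $h=0$ and $v(E_3')>0$;
\item \ty{Z=1} if and only if $v(E_2)>12h+8\ell$, with $E_2'$ in place of $E_2$ when $e=1$.
\end{itemize}

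\textup{(b)} If $\ell>0$, the two nodes denoted by \textup{\texttt{=}} have thicknesses $\ell$ and $\ell+\nu_0$, where $\nu_0\ge0$ is positive exactly when $e=1$. If $\ell=0$, put $\nu_0=0$. Let the $k$-th tail be attached by a node of thickness $\ell_k$, and let $m_k$ be the thickness of its own node, with $m_k=0$ if it is smooth. Let $\nu_1,\dots,\nu_n$ be the remaining thicknesses. Then for $r>0$ and $s\ge0$,
\begin{align*}
2\,\#\{k:2\ell_k\ge r\}&=\max\{j:(i,j)\in N(r,3r)\},\\
\#\{k:2\ell_k=r,\ m_k>s\}&=M(r+s,3r+s),\\
\sum_{i=0}^n\min(\nu_i,r)&=\Phi(r,3r)-\sum_{k=1}^\kappa\min(6r,\,10\ell_k+r,\,12\ell_k+m_k).
\end{align*}
These formulas determine the multisets $\{(\ell_k,m_k)\}$ and $\{\nu_0,\dots,\nu_n\}$.
\end{theorem}

\begin{example}
Suppose that $F$ is integral and that $\bar F$ has one cusp and no other singularity. The type is \ty{2m} if $v(D)>2v(D_{01})$, and then $\ell_1=v(D_{01})/6$ and $m_1=v(D)-2v(D_{01})$. Otherwise it is \ty{2e}, with $\ell_1=v(D)/12$.
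\end{example}

\begin{example}
Take the Klein quartic $x^3y+y^3z+z^3x$ with $v(7)=1$, a prime that \cite{BDLL} excludes. Here $D=\pm7^7$, $I=9/20$ and $U=441/4$. By symmetry $\eta=\zeta=0$ and $S$ is a multiple of $F$. So $P=D(1+c_1\lambda)^{27}$ and $P^*=D(1+7c_2\lambda)^{27}$ with $c_1,c_2$ integral. We get $h=1/2$ and $\ell=n=\kappa=0$, which recovers the known good hyperelliptic reduction.
\end{example}

\subsection{Proof of Theorem~\ref{thm:main}}

We allow changes of coordinates whose determinant is a unit. They do not affect the valuations of the invariants. Let $g_\theta$ be the substitution $(x,y,z)\mapsto(\theta x,y,z/\theta)$. It fixes $Q$ and multiplies each monomial by $\theta^{\wt}$, with $\wt$ as in Sec.~\ref{sec:worse}.

\subsubsection{Normal forms}
The cases below reflect the known birational geometry relating the GIT quotient to $\overline{\mathcal M}_3$, see \cite{HL}.

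\begin{proposition}\label{prop:forms}
After Step \textup{(1)} and a change of coordinates, $F$ is integral and one of the following holds.
\begin{enumerate}
\item[(I)] $\bar F$ has only nodes and cusps. We put $t=\theta=1$.
\item[(II)] $F=Q^2+tG$ with $v(t)>0$ and $G$ integral, and $\bar G$ meets $Q=0$ with multiplicities at most $3$. We put $\theta=1$.
\item[(III)] $F=F_{abc}+t\sum_{k=2}^4\theta^k(a_kz^k+b_kx^k)y^{4-k}$ with $v(\theta)>0$, where both triples $(a_k)$ and $(b_k)$ are integral with non-zero reduction. Moreover, either
\begin{enumerate}
\item[(a)] $t=1$ and $a(b^2-4ac)$ is a unit, or
\item[(b)] $v(t)>0$ and $F_{abc}=Q^2+ta_0y^4$ with $a_0$ a unit.
\end{enumerate}
\end{enumerate}
\end{proposition}

\begin{proof}
By (SR), a multiple of $F$ is equivalent to an integral form with semistable reduction. By Thm.~\ref{thm:sing}, this multiple is the one chosen in Step (1), up to a unit. Suppose that (I) fails. By Sec.~\ref{sec:worse} we may assume that $\bar F$ has no monomial of negative weight. Applying $g_\theta$ with $v(\theta)>0$ small, we get $\bar F=F_{abc}$.

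Assume that $b^2\neq4ac$ in $\Bbbk$. Then $x\partial_y\bar F$ and $y\partial_z\bar F$ span $\langle xy^3,x^2yz\rangle$, and $x\partial_z\bar F=2ax^3z+bx^2y^2$. The same holds with $x$ and $z$ exchanged. By Hensel's lemma, a change of coordinates congruent to the identity removes $xy^3$, $x^2yz$, $x^3z$ and their mirror images from $F$.

Assume instead that $b^2=4ac$, so that $\bar F$ is the square of a smooth conic. Squaring is a closed immersion $\PP^5\to\PP^{14}$ over $\cO$. Let $\mathfrak a$ be a graded piece of large degree of its ideal, and let $\Psi(F)\in\mathfrak a^\vee$ be evaluation at $F$. A primitive form $F$ is a square modulo $t$ if and only if $\Psi(F)/t$ is integral, and then $v(t)\le v(D)$. By (SR), the pair $(F,\Psi(F)/t)$ has an integral translate if and only if $v(t)$ satisfies finitely many non-strict linear inequalities. So among the equivalent forms $Q^2+tG$ with $G$ integral there is one with $v(t)$ maximal, and $v(t)>0$.

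Suppose that this form does not satisfy (II). Using $\SO(Q)$, we may assume that $\bar G$ vanishes on the conic to order at least 4 at $o$. Changes of coordinates congruent to $1$ modulo $t$ alter $\bar G$ by arbitrary multiples of $Q$, so we may assume that $\bar G$ is a form in $x,y$. Applying $g_\theta$ with $v(\theta)>0$ small gives $\bar G=\bar a_0y^4$, and $\bar a_0\ne0$ by maximality. The Lie algebra of $\SO(Q)$ moves $y^4$ in the directions $xy^3$ and $y^3z$. Apply Hensel's lemma to the substitutions $g(1+tg')$, with $g\in\SO(Q)$ and $g'$ an integral matrix. It brings $G$ into the span of $y^4$ and the $x^ky^{4-k}$, $z^ky^{4-k}$ with $k\geq2$.

In both cases we now have $F=F_{abc}+t\sum_{k=2}^4(a_k'z^k+b_k'x^k)y^{4-k}$, with all $a'_k,b'_k$ in the maximal ideal. Neither triple is zero, because $F$ is smooth. A last substitution of the form $g_{\theta'}$ makes $\min v(a'_k)/k$ and $\min v(b_k')/k$ equal. We take $v(\theta)$ to be their common value.
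\end{proof}

\subsubsection{Factorisation of the discriminant}
We use the plane model if $t=1$, and the model \eqref{eq:toggle} with $s^2=t$ if $v(t)>0$. In cases (I) and (II), let $\Sigma$ be the set of singular points of the special fibre. They are nodes and cusps.

In case (III) the special fibre has two tacnodes, over $(0:0:1)$ and $(1:0:0)$, and consists of two smooth rational curves through them. The only exception is case (IIIa) with $v(c)>0$. There one of the two curves breaks into two lines, which meet at an \emph{extra node} $(0:1:0)$.

Apply Lem.~\ref{lem:scale} with $\varpi=\theta$ to both tacnodes. The new curves are the chart $z=1$ of the model given by $F\circ g_\theta$ and the chart $x=1$ of the model given by $F\circ g_\theta^{-1}$. We call them the two \emph{sides}. Each has an equation $w^2=u^4+c_2u^2+c_3u+c_4$ with $(c_2,c_3,c_4)\ne0$. So a side is smooth, or has one node, two nodes or one cusp. Let $\Sigma$ consist of the singular points of the two sides, together with the extra node if there is one.

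In all cases, we obtain the stable reduction by replacing the cusps in $\Sigma$ by tails and contracting the rational curves between the sides. In case (III), the four kinds of side give \texttt{1}, \texttt{0n}, \texttt{Z} and \texttt{0t}. They are joined by nodes of thicknesses $2v(\theta)$ and $2v(\theta)+\nu_0$, where $\nu_0$ is the thickness of the extra node, or $0$. In case (II) the special fibre of the model is irreducible, unless it has four nodes, when it is \ty{0-{}-{}-{}-0}. Case (I) is described by Thm.~\ref{thm:sing}(b). The reduction is non-hyperelliptic exactly in case (I), by the main theorem of \cite{Sch,SSW}.

Let $\Lambda$ be the lattice spanned by the forms $\theta^{|\wt\alpha|}\mathbf x^\alpha$, where $\mathbf x^\alpha$ runs over the quartic monomials. It consists of the quartics that are integral after both substitutions $g_\theta^{\pm1}$. Put $H=\sum\varepsilon_\alpha\theta^{|\wt\alpha|}\mathbf x^\alpha$. The constructions above apply to $F+tH$ over $\cO[[\varepsilon]]$. By Lem.~\ref{lem:disc} and Lem.~\ref{lem:scale},
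\begin{equation}\label{eq:factor}
D(F+tH)=t^{14}\theta^{24}\,\Delta(\varepsilon),\qquad \Delta\doteq\prod_{q\in\Sigma}\delta_q\quad\text{in }\cO[[\varepsilon]].
\end{equation}

Put $(H_1,H_2)=(S,\eta^2)$ if $t=1$, and $(H_1,H_2)=(T/t^2,\eta^2/t^4)$ if $v(t)>0$. By covariance and Lem.~\ref{lem:conic}, both forms lie in $\Lambda$. We may therefore specialise to $H=\lambda H_1+\mu H_2$. The left side of \eqref{eq:factor} then becomes $P(\lambda,\mu)$, respectively $P^*(\lambda/t,\mu/t^3)$.

\subsubsection{The local factors}

\begin{lemma}\label{lem:local}
Let $q\in\Sigma$, and write $\delta_q=\sum\delta_{ij}\lambda^i\mu^j\in\cO[[\lambda,\mu]]$.
\begin{enumerate}
\item[(a)] If $q$ is a node of thickness $\nu$, then $v(\delta_{00})=\nu$ and $\delta_{10}$ is a unit.
\item[(b)] If $q$ is the cusp giving the $k$-th tail, then $v(\delta_{00})=12\ell_k+m_k$ and
\[
v(\delta_{ij})\ge(12-2i-6j)\ell_k .
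\]
Equality holds for $\delta_{02}$. If $m_k>0$, it also holds for $\delta_{10}$ and $\delta_{01}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the model that contains $q$. Move $q$ over $o$ by an integral change of coordinates, taken in $\SO(Q)$ if $v(t)>0$. The local equation is $f+\lambda H_1+\mu H_2$, where $f=F/t$ on the chart $z=1$. By Lem.~\ref{lem:point} and Lem.~\ref{lem:conic}(b), $H_1$ is a unit at a node and $H_2$ is a unit at a cusp. This proves (a).

At a cusp, choose formal coordinates with $f\doteq w^2-u^3-\alpha u-\beta$. Choose $\varpi$ with $12v(\varpi)=\min(3v(\alpha),2v(\beta))$. By Lem.~\ref{lem:scale}, $\ell_k=v(\varpi)$ and $v(\delta_{00})=12\ell_k+m_k$.

We claim that $H_1\in(u,w)^2+(\alpha,\beta)$. The perturbations $F+tH'$, with $H'$ an integral quartic, induce a versal deformation of the cusp. By Hensel's lemma there is an $H'\equiv0$ modulo $(\alpha,\beta)$ such that $F+tH'$ has a cusp over $K$, at a point congruent to $u=w=0$ modulo $(\alpha,\beta)$. By Lem.~\ref{lem:point}(b), the covariants $S$ and $T$ of this new quartic are singular there. Its form $H_1$ is congruent to that of $F$ modulo $(\alpha,\beta)$, which proves the claim.

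Now substitute $(\varpi^2u,\varpi^3w,\varpi^2\lambda,\varpi^6\mu)$ for $(u,w,\lambda,\mu)$ and divide by $\varpi^6$. By the claim the equation stays integral. Up to a constant, its reduction is
\[
w^2-u^3-\alpha'u-\beta'+\lambda(c_0+c_2u^2)+c'\mu,\qquad c'\ne0 .
\]
By Lem.~\ref{lem:scale} and its proof, $\varpi^{-12}\delta_q(\varpi^2\lambda,\varpi^6\mu)$ is integral and reduces to a non-zero constant times the discriminant of this cubic in $u$. This gives the inequalities, and equality for $\delta_{02}$.

Suppose that $m_k>0$, and let $u_0$ be the double root of $u^3+\alpha'u+\beta'$. The linear part of the discriminant is a non-zero multiple of $\lambda(c_0+c_2u_0^2)+c'\mu$. It remains to prove that $c_0+c_2u_0^2\ne0$. The point $(u_0,0)$ lifts to a critical point $q'$ of $f$. There $v(f(q'))>6\ell_k$, and the Hessian determinant of $f$ in the unscaled coordinates has valuation $2\ell_k$. The quartic $F-tf(q')z^4$ is singular at $q'$, with $v(d)=v(t)+2\ell_k$. For $v(t)>0$ this follows from the change of variable $x=y^2+\sqrt t\,\omega$. By Lem.~\ref{lem:point}(a) or Lem.~\ref{lem:conic}(a), the form $H_1$ of this quartic has valuation exactly $4\ell_k$ at $q'$. It is congruent modulo $f(q')$ to the form $H_1$ of $F$. Hence $v(H_1(q'))=4\ell_k$, as required.
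\end{proof}

\subsubsection{Reading off the type}
\emph{The numbers $h$, $\ell$, $e$.} By Thm.~\ref{thm:sing}, the condition in Step (2) holds exactly when $v(t)>0$. In that case \eqref{eq:factor} gives $v(D^*_{ij})\ge(14+i+3j)v(t)$, and Lem.~\ref{lem:conic} gives $v(U)\ge2v(t)$. Each $\delta_q$ has non-zero reduction by Lem.~\ref{lem:local}, so in case (II) equality holds for some $D^*_{ij}$. In case (IIIb), $U/t^2$ reduces to $16\bar a_0^2$ by \eqref{eq:abc}. Thus $h=v(t)$ in all cases.

It follows that $\ell=2v(\theta)$, and that the $w_{ij}-12\ell$ are the valuations of the coefficients of $\Delta(\lambda,\mu)$. By \eqref{eq:abc}, $e=1$ exactly when there is an extra node.

\emph{The numbers $n$, $\kappa$.} By Lem.~\ref{lem:local}, the lowest part of $\bar\delta_q$ is a multiple of $\lambda+c_q\mu$ at a node, and of $\mu^2$ at a cusp. So $\Sigma$ consists of $n+e$ nodes and $\kappa$ cusps.

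\emph{Tails and thicknesses.} For $r,s>0$, the set $N(r,s)$ is the support of the initial form of $\Delta$ for the Gauss valuation with $v(\lambda)=r$ and $v(\mu)=s$. Initial forms and lowest parts are multiplicative. Hence $\Phi$, $M$ and the degree in $\mu$ of the initial form are sums of contributions of the $\delta_q$, and units contribute nothing. We compute these contributions for $0<r<s\le3r$ from Lem.~\ref{lem:local}.

At a node of thickness $\nu$, the initial form involves only $1$ and $\lambda$. The node contributes $\min(\nu,r)$ to $\Phi$ and nothing else.

Consider the $k$-th cusp. If $s<6\ell_k$, the initial form contains $\mu^2$, and otherwise at most $\lambda^3\mu$ and $\lambda^6$. Its lowest part is a monomial. If $s\ge6\ell_k$, put $r'=r-2\ell_k\ge0$ and $s'=s-6\ell_k\ge0$. Then $\delta_q$ has valuation $12\ell_k+\min(m_k,r',s')$. If $m_k\le\min(r',s')$, the lowest part of the initial form is constant. Otherwise it is linear, and it involves both variables exactly when $r'=s'$. So the cusp contributes $1$ to $M$ if $0\le r-2\ell_k=s-6\ell_k<m_k$, and $0$ otherwise.

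On the ray $s=3r$, the same description shows that the degree in $\mu$ is $2$ for $r\le2\ell_k$ and $0$ for $r>2\ell_k$. The valuation there is $\min(6r,10\ell_k+r,12\ell_k+m_k)$. This proves (b), and shows that $m$ is the number of nodal tails.

\emph{The three ambiguous entries.} The first two criteria follow from Thm.~\ref{thm:sing}(b) and the description of case (II). For the third, we are in case (III) with $(n,\kappa)=(2,0)$. The type is \ty{Z=1} if the two nodes lie on the same side, and \ty{0n=0n} otherwise.

Evaluate $E_2$ at $F+tH$ over $\cO[[\varepsilon]]$. We have $\partial/\partial F_\alpha=t^{-1}\theta^{-|\wt\alpha|}\partial/\partial\varepsilon_\alpha$. By covariance under $g_\theta^{\pm1}$, the coefficient of $q^\alpha q'^\beta$ in $\Theta_2$ is divisible by $\theta^{|\wt\alpha+\wt\beta|}$. Moreover
\[
|\wt\alpha|+|\wt\beta|-|\wt\alpha+\wt\beta|\le8,
\]
with equality only for the pair $\{x^4,z^4\}$. For that pair, the coefficient in $\Theta_2$ is the square of the coefficient of $x^2z^2$, which is a unit. Let $\varepsilon_+,\varepsilon_-$ be the variables attached to $x^4,z^4$. By \eqref{eq:factor},
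\[
\frac{E_2(F+tH)}{t^{12}\theta^{16}}\equiv\text{unit}\cdot\frac{\partial^2\Delta}{\partial\varepsilon_+\partial\varepsilon_-}\pmod\pi .
\]
Up to a constant, the lowest part of $\bar\Delta(\varepsilon)$ is the product of the $2+e$ linear forms $\bar H(q)$, each taken in the model containing $q$. On the side $z=1$ this form involves $\varepsilon_-$ and not $\varepsilon_+$. On the side $x=1$ it involves $\varepsilon_+$ and not $\varepsilon_-$. At the extra node $q_0$ it involves neither.

So the mixed derivative of $\bar\Delta$ has order greater than $e$ if the two nodes lie on the same side. Otherwise its lowest part is a non-zero multiple of $\bar H(q_0)^e$. If $e=0$, put $H=0$. If $e=1$, put $H=\lambda S$ and recall that $\bar S(q_0)\ne0$. Since $v(t^{12}\theta^{16})=12h+8\ell$, this gives the third criterion and completes the proof. \qed

\section{Arbitrary residue characteristic}\label{sec:all}

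Let $\Gamma(F)$ be the dual graph of the stable reduction of $F=0$. Its vertices are weighted by the geometric genus, and its edge lengths are the thicknesses.

\begin{theorem}\label{thm:all}
There are homogeneous invariants $f_1,\dots,f_{13}\in\Z[F_\alpha]$ with the following property. For every complete discretely valued field $K$ and every smooth quartic $F$ over $K$, the values $v(f_1(F)),\dots,v(f_{13}(F))$ determine $\Gamma(F)$, by a rule independent of $K$. Together with $v(D(F))$ they determine whether the stable reduction lies in the closure of the hyperelliptic locus.
\end{theorem}

\begin{proof}
\emph{Coordinates for the graph.} The stack $\overline{\mathcal M}_3$ is smooth and proper of relative dimension 6 over $\Z$, and its boundary has relative normal crossings \cite{DM}. Its cone complex parametrises stable weighted metric graphs \cite{ACP}. Blow up the boundary strata in order of increasing dimension, and then do so once more. This gives $\mathcal Y\to\overline{\mathcal M}_3$, corresponding to the second barycentric subdivision. Any $k$ of its boundary divisors $B_\rho$ meet in fibre dimension at most $6-k$.

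A quartic $F$ gives an integral point of $\mathcal Y$. Its intersection numbers $l_\rho$ with the $B_\rho$ are the coordinates of $\Gamma(F)$ in the subdivision, and they determine $\Gamma(F)$. To see this, let $s_1>\dots>s_k>s_{k+1}=0$, where $s_1,\dots,s_k$ are the distinct edge lengths. Let $\mathcal E_j$ be the set of edges of length at least $s_j$. The indices $\rho$ with $l_\rho>0$ are the isomorphism classes of a chain of subflags of $\mathcal E_1\subset\dots\subset\mathcal E_k$, with the edges outside the subflag contracted. The longest of these is the whole graph with its whole flag. Finally, $s_j-s_{j+1}$ is the sum of the $l_\rho$ over those subflags that have a member of cardinality $\#\mathcal E_j$.

\emph{Choice of sections.} Let $\lambda_1$ be the Hodge class and $\delta$ the boundary class. The class $12\lambda_1-\delta$ is ample on the coarse space of $\overline{\mathcal M}_3$ in every characteristic \cite{Mum}. So some class $a\lambda_1-\sum b_\rho B_\rho$ with positive coefficients is ample on the coarse space $Y$ of $\mathcal Y$. Ampleness is an open condition. We can therefore choose thirteen ample classes $L_i=a_i\lambda_1-\sum b_{i\rho}B_\rho$ with positive coefficients, such that all square minors of the matrix $(a_i\mid b_{i\rho})$ are non-zero.

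After replacing the $L_i$ by multiples, we choose sections of them, with divisors $Z_i$, such that any $k$ of the $B_\rho$ and $Z_i$ still meet in fibre dimension at most $6-k$. We proceed by induction on $i$, with an argument from \cite{GLL}. There is a closed subscheme $Y_0\subset Y$, finite over $\Z$, that meets every irreducible component of every fibre of $Y$ and of the intersections formed so far. Indeed, the closures of one point on each geometric component of the generic fibres suffice for almost all primes, and finitely many closed points suffice for the others. The Picard group of $Y_0$ is finite. So a multiple of $L_i$ has a nowhere vanishing section on $Y_0$, and a power of this section extends to $Y$. The extension has the required property. In the end, no point of $Y$ lies on seven of the divisors.

Each section defines a section of $a_i\lambda_1$ on $\overline{\mathcal M}_3$. Pull it back to the open subscheme of $\mathbb A^{15}_\Z$ of quartics with at most nodes. There $\lambda_1$ is trivialised by the Poincar\'e residues, and the complement has codimension at least 2. We obtain an invariant $f_i\in\Z[F_\alpha]$ of degree $3a_i$.

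\emph{Recovering the graph.} Let $\gamma$ be the valuation of a generator of $\lambda_1$ on the stable model of $F=0$, measured in this trivialisation. Let $z_i\in[0,\infty]$ be the intersection number with $Z_i$. Then
\[
v(f_i(F))=a_i\gamma+\sum_\rho b_{i\rho}l_\rho+z_i ,
\]
and at most six of the numbers $l_\rho,z_i$ are non-zero. We finish with the usual unique decoding argument from coding theory. Suppose that two quartics give the same valuations. If some $z_i$ is infinite, it is so for both, and we replace the two values by finite ones that keep the $i$-th sums equal. Subtracting, we get a linear relation among at most $1+6+6$ vectors in $\mathbb R^{13}$. Each is a column of $(a_i\mid b_{i\rho})$ or a standard basis vector, so they are independent by the condition on the minors. The two quartics therefore have the same $\gamma$ and the same $l_\rho$, hence the same graph.

Finally, $D$ defines a rational section of $9\lambda_1$ that is invertible on the locus of smooth quartics. By Klein's formula \cite{LRZ} it vanishes along the closure $\overline{\mathcal H}_3$ of the hyperelliptic locus. So $v(D(F))-9\gamma$ is a fixed linear form in the $l_\rho$ plus a fixed positive multiple of the intersection number with $\overline{\mathcal H}_3$. This proves the last assertion.
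\end{proof}

\begin{thebibliography}{BDDLL23}
\small
\bibitem[ACP15]{ACP} D.~Abramovich, L.~Caporaso, S.~Payne, \emph{The tropicalization of the moduli space of curves}, Ann. Sci. \'Ec. Norm. Sup\'er. 48 (2015).
\bibitem[BDDLL23]{Octads} R.~van Bommel, J.~Docking, V.~Dokchitser, R.~Lercier, E.~Lorenzo Garc\'ia, \emph{Reduction of plane quartics and Cayley octads}, arXiv:2309.17381.
\bibitem[BDLL24]{BDLL} R.~van Bommel, J.~Docking, R.~Lercier, E.~Lorenzo Garc\'ia, \emph{Reduction of plane quartics and Dixmier-Ohno invariants}, arXiv:2401.13902.
\bibitem[Bou+20]{Ciani} I.~Bouw, N.~Coppola, P.~K{\i}l{\i}\c{c}er, S.~Kunzweiler, E.~Lorenzo Garc\'ia, A.~Somoza, \emph{Reduction type of genus-3 curves in a special stratum of their moduli space}, arXiv:2003.07633.
\bibitem[Bur92]{Bur} J.-F.~Burnol, \emph{Remarques sur la stabilit\'e en arithm\'etique}, Int. Math. Res. Not. (1992).
\bibitem[CL25]{CKL} L.~Cowland Kellock, E.~Lorenzo Garc\'ia, \emph{Invariants recovering the reduction type of a hyperelliptic curve}, arXiv:2502.08487.
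\bibitem[DM69]{DM} P.~Deligne, D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES 36 (1969).
\bibitem[Dem12]{Dem} M.~Demazure, \emph{R\'esultant, discriminant}, Enseign. Math. 58 (2012).
\bibitem[Dix87]{Dix} J.~Dixmier, \emph{On the projective invariants of quartic plane curves}, Adv. Math. 64 (1987).
\bibitem[DK93]{DK} I.~Dolgachev, V.~Kanev, \emph{Polar covariants of plane cubics and quartics}, Adv. Math. 98 (1993).
\bibitem[GLL15]{GLL} O.~Gabber, Q.~Liu, D.~Lorenzini, \emph{Hypersurfaces in projective schemes and a moving lemma}, Duke Math. J. 164 (2015).
\bibitem[HEK22]{HEK} P.~A.~Helminck, Y.~El Maazouz, E.~Kaya, \emph{Tropical invariants for binary quintics and reduction types of Picard curves}, arXiv:2206.00420.
\bibitem[HL10]{HL} D.~Hyeon, Y.~Lee, \emph{Log minimal model program for the moduli space of stable curves of genus three}, Math. Res. Lett. 17 (2010).
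\bibitem[LRZ10]{LRZ} G.~Lachaud, C.~Ritzenthaler, A.~Zykin, \emph{Jacobians among abelian threefolds: a formula of Klein and a question of Serre}, Math. Res. Lett. 17 (2010).
\bibitem[LLLR21]{LLLR} R.~Lercier, Q.~Liu, E.~Lorenzo Garc\'ia, C.~Ritzenthaler, \emph{Reduction type of smooth plane quartics}, Algebra Number Theory 15 (2021).
\bibitem[Liu93]{Liu} Q.~Liu, \emph{Courbes stables de genre 2 et leur sch\'ema de modules}, Math. Ann. 295 (1993).
\bibitem[Mum77]{Mum} D.~Mumford, \emph{Stability of projective varieties}, Enseign. Math. 23 (1977).
\bibitem[Sch25]{Sch} M.~Schwegele, \emph{Semistable reduction of plane quartics}, arXiv:2511.15858.
\bibitem[SSW26]{SSW} M.~Schwegele, K.~Stern, S.~Wewers, \emph{Semistable reduction of smooth quartics}, arXiv:2606.13863.
\bibitem[Ses77]{Ses} C.~S.~Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. 26 (1977).
\end{thebibliography}

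\end{document}
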